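\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}

\begin{document}
\begin{center}
{\Large\bf Kinematic fast cosmic dynamos in inflationary and non-inflationary phases of ellipsoidal universes}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fast kinematic dynamos are shown to exist in ellipsoidal universes, whether these inflate, decelerate or contract. The field obeys the full Maxwell equations with the covariant Ohm law, so the displacement current and the charge density are retained. If the Hubble rates are bounded, one smooth localized flow of arbitrarily small peculiar speed makes the energy of one smooth seed grow exponentially in cosmic time, faster than any prescribed rate, for all sufficiently large conductivities. This covers de Sitter space. A second flow fills space and amplifies the mean magnetic energy density in general Bianchi I universes. For flows of fixed comoving scale in a perfect-fluid universe with $p=w\rho$, $-1\le w<1$, fast dynamos exist if and only if $w\ge-1/3$. Thus inflation suppresses dynamos that expand with the universe, but not dynamos of fixed physical size.

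\medskip\noindent{\bf PACS numbers:} 98.80.Jk, 95.30.Qd, 47.65.Md
\end{abstract}

\section{Introduction}

Magnetohydrodynamics in expanding universes has been studied by Brandenburg, Enqvist and Olesen \cite{BEO} and, in covariant form, by Marklund and Clarkson \cite{MC}. Garcia de Andrade \cite{GA} considered the ellipsoidal universe of Campanelli, Cea and Tedesco \cite{CCT}, with a constant axial scale factor and a flow parallel to the field. He proposed that contracting phases carry a fast dynamo and that inflationary phases are anti-dynamos. His field scales as the inverse square of the planar scale factor, so its comoving flux is constant. Its growth rate is proportional to the resistivity, whereas a dynamo is \emph{fast} in the usual sense only if its rate stays away from zero as the resistivity vanishes. Later arguments for dynamos in expanding models \cite{later} rest on homogeneous or mean-field ans\"atze.

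Rigorous fast dynamos go back to the example of Arnold, Zeldovich, Ruzmaikin and Sokolov \cite{AZRS} on a curved three-manifold. On the flat torus, Coti Zelati, Sorella and Villringer obtained a Lipschitz time-periodic example \cite{CSV1} and then smooth time-periodic and steady examples \cite{CSV2}. Rowan \cite{Ro} obtained a smooth random one. Benaroya, Enciso and Peralta-Salas \cite{BEP} showed that generic volume-preserving Anosov flows in dimension three are fast dynamos. These theorems concern the parabolic induction equation on a fixed Riemannian manifold with constant resistivity. They do not apply to the relativistic equations, which are hyperbolic and have no smoothing. In a universe, moreover, the metric and the conductivity change in time, so in general there is no evolution operator with eigenvalues to perturb.

Here we prove fast dynamo action for the exact Maxwell--Ohm equations. As far as we know, this is new even in Minkowski space. Let $L(t)$ be a slowly changing length, small compared with the Hubble lengths and large compared with the resistive length $1/\sigma$. We construct flows of size $L$ for which the magnetic energy grows at least like
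\[
\exp\Big(\Gamma\int_0^t\frac{dt'}{L(t')}\Big),
\]
where the flow, the seed and $\Gamma>0$ do not depend on the conductivity $\sigma$. Theorem 1 gives a localized flow and a finite-energy field in ellipsoidal universes, with no bound on the axis ratio. Theorem 2 gives a space-filling flow in all Bianchi I universes. Theorem 3 is an upper bound for general flows. It shows that the exponent in Theorem 1 has the right order, and it identifies a precise sense in which inflation is an anti-dynamo.

Several ingredients come from earlier work. The stretch--fold--shear mechanism is due to Bayly and Childress \cite{BC}; see also Gilbert \cite{Gi}. Pauses that remove small scales go back to Backus \cite{Ba}. The rank-one limit of a strong shear, and its analysis through a stream function and a divergence, appear in \cite{CSV1,CSV2}. The three shear waves in Theorem 2 are those of \cite{Ro}. We give them incommensurable wavenumbers, so that a spatial average plays the role of the ensemble average for renewing flows \cite{GB}.

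Section 2 describes the plane-symmetric backgrounds. Section 3 constructs the dynamos and compares the inflationary and non-inflationary phases. Section 4 contains the conclusions.

\section{Plane-symmetric solutions of the Einstein equations}

We use units $c=8\pi G_{\rm N}=1$. The Bianchi I metric is
\begin{equation}\label{metric}
g=-dt^2+\sum_{i=1}^3a_i(t)^2dx_i^2,\qquad t\ge0,\quad x\in\R^3,
\end{equation}
with smooth $a_i>0$. Put
\[
h_i=\dot a_i/a_i,\qquad \bar a=(a_1a_2a_3)^{1/3},\qquad \bar h=\dot{\bar a}/\bar a,\qquad \tau=\int_0^t dt'/\bar a,
\]
and normalize $\bar a(0)=1$. The universe is \emph{ellipsoidal} if $a_1=a_2$. The Einstein equations are then
\begin{equation}\label{einstein}
h_1^2+2h_1h_3=\rho,\qquad
\frac{\ddot a_1}{a_1}+\frac{\ddot a_3}{a_3}+h_1h_3=-p_\parallel,\qquad
2\frac{\ddot a_1}{a_1}+h_1^2=-p_\perp ,
\end{equation}
where $p_\parallel$ is the pressure in the plane and $p_\perp$ the pressure along the axis.

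The backgrounds of \cite{GA} are
\begin{equation}\label{GAmodel}
a_1=a_2=e^{ht},\qquad a_3=1,
\end{equation}
with $\rho=-p_\parallel=-p_\perp/3=h^2$. They inflate for $h>0$ and contract for $h<0$.

We shall also use the expanding perfect-fluid solutions, with $p_\parallel=p_\perp=w\rho$, $\rho>0$ and $-1\le w<1$. For these, \eqref{einstein} gives
\[
h_1-h_3=\Delta_0\bar a^{-3},\qquad
3\bar h^2=\rho_0\bar a^{-3(1+w)}+\tfrac13\Delta_0^2\bar a^{-6}.
\]
Hence $\bar a\to\infty$, $\bar h$ is comparable to $\bar a^{-3(1+w)/2}$, and $|h_i|\le C\bar h$. Using $dt=d\bar a/(\bar a\bar h)$ we find
\begin{equation}\label{fluid}
\int_0^\infty|h_1-h_3|\,dt<\infty,\qquad
\begin{cases}
\sup_t\bar a|h_i|<\infty\text{ and }\tau(\infty)=\infty,& w\ge-1/3,\\
\tau(\infty)<\infty,& w<-1/3 .
\end{cases}
\end{equation}
The second case is the inflationary one.

\section{Cosmic dynamos in inflationary and non-inflationary phases}

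\subsection{The dynamo equations}

A conducting fluid with prescribed four-velocity $u$ and smooth conductivity $\sigma(t)$ carries a test field $F$ obeying
\begin{equation}\label{MO}
dF=0,\qquad \nabla_\nu F^{\mu\nu}=q\,u^\mu+\sigma F^{\mu\nu}u_\nu .
\end{equation}
The charge density $q$ is not prescribed; it is determined by the Gauss law. The peculiar velocity $v$ is defined by $u\propto\partial_t+\sum v_ia_i^{-1}\partial_{x_i}$. We write $\En_B(t)$ for the magnetic energy and $\En(t)$ for the total electromagnetic energy, both measured by observers at fixed $x$.

Call a smooth length $L(t)>0$ \emph{$\epsilon$-slow} if
\begin{equation}\label{slow}
L|h_i|\le\epsilon\quad(i=1,2,3),\qquad |\dot L|\le\epsilon .
\end{equation}
Put $s=\int_0^tdt'/L$, so that $s\to\infty$ as $t\to\infty$. In coordinates $X_i=c_ix_i$, with constants $c_i>0$,
\begin{equation}\label{scaled}
L^{-2}g=-ds^2+\sum_i\alpha_i(s)^2dX_i^2,\qquad
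\alpha_i=\frac{a_i}{c_iL},\qquad |\partial_s\log\alpha_i|\le2\epsilon .
\end{equation}
Equations \eqref{MO} keep their form in the metric $\tilde g=L^{-2}g$, with conductivity $\Sigma=L\sigma$. We specify a flow by a field $V(s,X)$ with $u\propto\partial_s+V\cdot\partial_X$. Then $v_i=\alpha_iV^i$.

In any chart with time coordinate $s$ define
\[
E_i=F_{i0},\quad B^i=\tfrac12\varepsilon^{ijk}F_{jk},\quad
D^i=\sqrt{-\tilde g}\,F^{0i},\quad H_i=\tfrac12\varepsilon_{ijk}\sqrt{-\tilde g}\,F^{jk},
\]
with indices raised by $\tilde g$. The state is $U=(D,B)$. Both $D$ and $B$ transform as vector densities under changes of the spatial coordinates, including time-dependent ones.

In coordinates $Y$ carried by the fluid, $u\propto\partial_s$ and
\[
\tilde g=-ds^2+\gamma_{ij}(dY^i+\beta^ids)(dY^j+\beta^jds),\qquad |\beta|_\gamma=|v|<1 .
\]
The term $qu^\mu$ now has no spatial components. So \eqref{MO} is equivalent to
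\begin{equation}\label{max}
\partial_sD=\curl H-\Sigma KE,\qquad \partial_sB=-\curl E,\qquad \dv B=0,
\end{equation}
together with the equation that determines $q$. The $3+1$ constitutive relations (cf.\ \cite{Ko}) and the conductivity matrix are
\begin{equation}\label{const}
\binom EH=M\binom DB,\qquad M=\begin{pmatrix}G&W\\-W&G\end{pmatrix},\qquad
K=\sqrt{\det\gamma}\;\frac{\gamma^{-1}-\beta\beta^T}{\sqrt{1-|\beta|_\gamma^2}},
\end{equation}
where $G=\gamma/\sqrt{\det\gamma}$ and $W$ is the antisymmetric matrix with $Wz=\beta\times z$. Both $M$ and $K$ are symmetric and positive definite, because $|\beta|_\gamma<1$.

We work with smooth complex solutions and take real parts at the end. The norm of the Sobolev space $H^r$ is $\|\cdot\|_r$, and we abbreviate
\[
\|\cdot\|=\|\cdot\|_{-1/2}.
\]
For a volume-preserving map $\Phi$, the frozen-in evolution is $\Phi_*B=(D\Phi\,B)\circ\Phi^{-1}$.

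\subsection{Stirring and resting}

Our flows alternate between motion and rest. The first lemma compares \eqref{MO} with flux freezing during the motion.

\begin{lemma}\label{stir}
Let $\Omega$ be $\R^3$ or $(\R/2\pi\mathbb Z)^3$. Let $V$ be smooth and divergence free, with compact support in $(0,T_1-1)\times\Omega$ and $|V|\le1/4$, and let $\Phi^s$ be its flow. Suppose that $1/2\le\alpha_i\le2$, $|\partial_s\alpha_i|\le1$ and $\Sigma\ge R\ge1$ on $[0,T_1]$. Then in the chart $X$, for $0\le s\le T_1$,
\begin{align}
\|U(s)\|&\le C_V\|U(0)\|,\label{s1}\\
\|B(s)-\Phi^s_*B(0)\|+\|D(T_1)\|&\le C_VR^{-1/2}\|U(0)\|_{1/2},\label{s2}
\end{align}
where $C_V$ depends only on $V$ and $T_1$.
\end{lemma}

\begin{proof}
Pass to the fluid coordinates $X=\Phi^s(Y)$. This changes the Sobolev norms by bounded factors. The matrices $G,W,K$, their first time derivatives, and all spatial derivatives of these are bounded in terms of $V$. Also $M$ and $K$ are uniformly positive, since $|\beta|_\gamma\le1/2$.

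Take $Z=(E,B)$ as the unknown. Then $U=SZ$, where $S$ is defined by $D=G^{-1}(E-WB)$, and $(E,H)=QZ$ with $Q=MS$. Completing the square in \eqref{const} gives
\[
A:=Q^TS=S^TMS=\diag\big(G^{-1},\,G-W^TG^{-1}W\big),
\]
which is uniformly positive. The first block row of $Q$ is $({\rm Id},0)$, so $Q^T(KE,0)=(KE,0)$. The operator $(E,H)\mapsto(\curl H,-\curl E)$ has constant symmetric coefficient matrices. Multiplying the evolution equations in \eqref{max} by $A^{-1}Q^T$ therefore gives
\begin{equation}\label{sym}
\partial_sZ=\sum_{j=1}^3P_j\partial_jZ+P_0Z-\Sigma\,(GKE,0),\qquad AP_j\text{ symmetric for }j=1,2,3.
\end{equation}
The matrices $P_0,\dots,P_3$ do not involve $\Sigma$ and are bounded with all spatial derivatives. This system is symmetric hyperbolic, so it is well posed in every $H^r$ and has finite propagation speed \cite{BS}.

Let $\Lambda=(1-\nabla^2)^{1/2}$ and $\mathcal N_r=\langle A\Lambda^rZ,\Lambda^rZ\rangle_{L^2}$. For a function $f$ bounded with all its derivatives, $[\Lambda^{1/2},f]$ is bounded from $H^{-1/2}$ to $L^2$ \cite{BS}. Hence
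\[
\|[\Lambda^{1/2},P_j]\partial_jZ\|_0\le C\|Z\|_{1/2},\qquad
\|[\Lambda^{1/2},GK]E\|_0\le C\|E\|_0 .
\]
Since $A$ is block diagonal, the term containing $\Sigma$ is paired only with $E$. Integration by parts and Young's inequality give
\begin{align*}
\partial_s\mathcal N_0&\le C\mathcal N_0-c\Sigma\|E\|_0^2,\\
\partial_s\mathcal N_{1/2}&\le C\mathcal N_{1/2}-c\Sigma\|E\|_{1/2}^2+C\Sigma\|E\|_0^2 .
\end{align*}
Add a large fixed multiple of the first inequality to the second. Gronwall's lemma yields
\begin{equation}\label{half}
\sup_s\|Z(s)\|_{1/2}^2+\int_0^{T_1}\Sigma\|E\|_{1/2}^2\,ds\le C\|Z(0)\|_{1/2}^2 .
\end{equation}

To prove \eqref{s1}, let $Z^*=(E^*,B^*)$ solve
\[
\partial_sZ^*=\sum_jP_j\partial_jZ^*+\tilde P_0Z^*+\Sigma(GKE^*,0),\qquad
A\tilde P_0=\sum_j\partial_j(AP_j)-\partial_sA-P_0^TA .
\]
Then $\langle AZ,Z^*\rangle$ is constant in time. With time reversed, the equation for $Z^*$ has the form \eqref{sym}, so $\|Z^*(0)\|_{1/2}\le C\|Z^*(s)\|_{1/2}$. Since $Z^*(s)$ is arbitrary, duality gives \eqref{s1}.

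In the fluid coordinates, $B(s)-B(0)=-\int_0^s\curl E\,ds'$. By \eqref{half} and the Cauchy--Schwarz inequality, its $H^{-1/2}$ norm is at most $CR^{-1/2}\|Z(0)\|_{1/2}$. Applying $\Phi^s_*$ bounds the first term in \eqref{s2}.

On $[T_1-1,T_1]$ the fluid is at rest in the chart $X$, where $\partial_sD+\Sigma D=\curl(GB)$. Thus
\[
\|D(T_1)\|\le e^{-R}\|D(T_1-1)\|+CR^{-1}\sup_s\|B(s)\|_{1/2},
\]
and \eqref{half} bounds the second term.
\end{proof}

Estimate \eqref{s2} loses one derivative. The loss will be compensated during the rest.

\begin{lemma}\label{rest}
Let $V=0$ on $[0,T_0]\times\R^3$. Suppose that $G(0)={\rm Id}$, $\int_0^{T_0}|\partial_sG|\,ds\le1/4$ and $1\le R\le\Sigma\le2R$. Put $\varrho=R|\xi|^2/(R^2+|\xi|^2)$. Then for $0\le s\le T_0$ the Fourier transform satisfies
\[
|\hat U(s,\xi)|\le2e^{-\varrho s/32}|\hat U(0,\xi)|,\qquad
|\hat B(s,\xi)-\hat B(0,\xi)|\le3|\xi|\sqrt{T_0/R}\;|\hat U(0,\xi)| .
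\]
\end{lemma}

\begin{proof}
We drop the hats and write a prime for $\partial_s$. Since $K=G^{-1}$,
\[
D'=i\xi\times GB-\Sigma D,\qquad B'=-i\xi\times GD,\qquad \xi\cdot B=0 .
\]
We correct the energy by a cross term, as in \cite{UKS}. Let
\[
m=\tfrac12(\bar D\cdot GD+\bar B\cdot GB),\qquad z={\rm Re}\,(\bar D\cdot i\xi\times B).
\]
Using $|G-{\rm Id}|\le1/4$ and $|\xi\times B|=|\xi||B|$, we get
\begin{align*}
m'&\le-\tfrac34R|D|^2+\tfrac12|G'||U|^2,\\
z'&\ge\tfrac34|\xi|^2|B|^2-2R|\xi||D||B|-\tfrac54|\xi|^2|D|^2
\ge\tfrac12|\xi|^2|B|^2-4(R^2+|\xi|^2)|D|^2 .
\end{align*}
Set $\tilde m=m-Rz/\big(8(R^2+|\xi|^2)\big)$. The correction is at most $|U|^2/32$ in size, so $\frac13|U|^2\le\tilde m\le\frac23|U|^2$. Moreover
\[
\tilde m'\le-\tfrac R4|D|^2-\tfrac{\varrho}{16}|B|^2+\tfrac12|G'||U|^2
\le\big(-\tfrac\varrho{16}+\tfrac32|G'|\big)\tilde m .
\]
This proves the first bound. Integrating the first of these two inequalities then gives $R\int_0^{T_0}|D|^2ds\le5|U(0)|^2$. The second bound follows from $|B'|\le\frac54|\xi||D|$ and the Cauchy--Schwarz inequality.
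\end{proof}

Successive cycles of the flow see different metrics and conductivities. The following elementary cone argument takes the place of an eigenvalue.

\begin{lemma}\label{cone}
In a normed space, let $\ell$ be a bounded linear functional with $\ell(U_\circ)=1$, and put $\delta=(8\|\ell\|\|U_\circ\|)^{-1}$. Let $\lambda>0$, $U_0=U_\circ$ and
\begin{equation}\label{step}
\|U_{n+1}-\lambda\ell(U_n)U_\circ\|\le\lambda\delta\|U_n\|\qquad(n\ge0).
\end{equation}
Then $\|U_n\|\le4\|U_\circ\||\ell(U_n)|$ and $|\ell(U_n)|\ge(\lambda/2)^n$ for all $n$.
\end{lemma}

\begin{proof}
Assume the first bound for $n$. Then
\[
\delta\|U_n\|\le\frac{|\ell(U_n)|}{2\|\ell\|}\le\tfrac12\|U_\circ\||\ell(U_n)| .
\]
Hence $|\ell(U_{n+1})|\ge\frac\lambda2|\ell(U_n)|$ and $\|U_{n+1}\|\le\frac32\lambda\|U_\circ\||\ell(U_n)|$. Both claims follow by induction.
\end{proof}

\subsection{The dynamo flow}

Let $\varphi$ be the angle about the $X_3$-axis, and let
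\[
y=(y_1,y_2)=\big(X_3,\ \tfrac12(X_1^2+X_2^2)-10\big).
\]
Then $d^3X=dy\,d\varphi$. All motion will take place in the solid torus $|y|<5$.

Let $\mathcal X$ be the space of divergence-free fields in $\bigcap_rH^r(\R^3)$ with azimuthal wavenumber one, normed by $\|\cdot\|$. In the solid torus such a field is
\[
B=e^{i\varphi}\big(b(y)+b^\varphi(y)\partial_\varphi\big),\qquad \dv b=-ib^\varphi,
\]
where $b$ is a vector field in the $y$-plane. In that plane we use $I=|y|^2/2$ and the polar angle $\theta$, so that $dy=dI\,d\theta$ and $b=b^I\partial_I+b^\theta\partial_\theta$.

Fix a smooth function $\chi(I)\ge0$ with support in $(0.45,0.55)$ and $\int\chi\,dI=1$. For an integer $N\ge1$ define the twist
\[
f:(I,\theta,\varphi)\mapsto\Big(I,\ \theta-2\pi N\!\int_I^\infty\!\chi,\ \varphi\Big).
\]
It is the identity outside the annular region $0.45<I<0.55$. Define also the shear and displacement
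\[
\Psi:(y,\varphi)\mapsto\big(\mathsf t(y),\ \varphi+\omega(y)\big).
\]
Here $\mathsf t$ is the time-one map of a Hamiltonian flow supported in $|y|<5$, with $\mathsf t(y)=y+(1,0)$ for $|y|\le2$. The function $\omega$ is smooth and supported in $|y|<5$. On $|y|\le2$ it equals $\pi$ where $y_2\ge1/2$ and $0$ where $y_2\le-1/2$.

Put $\Phi=(\Psi\circ f)^2$. This is a composition of six time-one maps of smooth, axisymmetric, divergence-free fields supported in the solid torus. Finally define
\[
\ell(B)=\int\chi(I)\,b^I\,dy,\qquad
B_\circ=\tfrac12\Psi_*\big(e^{i\varphi}\chi\,\partial_\theta\big).
\]
The functional $\ell$ is a weighted magnetic flux. It is the pairing of $B$ with a fixed smooth field of compact support. Neither $\ell$ nor $B_\circ$ depends on $N$.

\begin{lemma}\label{twist}
We have $\ell(B_\circ)=1$, and with $C$ independent of $N$,
\[
\|\Phi_*B-4N^2\ell(B)B_\circ\|\le CN^{3/2}\|B\|\qquad(B\in\mathcal X).
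\]
\end{lemma}

\begin{proof}
Define a bounded operator on $\mathcal X$ by
\[
\Pi B=e^{i\varphi}\chi(I)\Big(\int_0^{2\pi}b^I\,d\theta\Big)\partial_\theta .
\]
We first show that
\begin{equation}\label{tw}
\|f_*B-N\Pi B\|\le CN^{1/2}\|B\| .
\end{equation}
Let $\chi_1(I)$ be a cutoff supported in $\mathcal I=(0.4,0.6)$ and equal to one on $[0.45,0.55]$. The map $f_*$ fixes $(1-\chi_1)B$, so only $\chi_1B$ matters. For fields supported in ${\rm supp}\,\chi_1$, the norm $\|\cdot\|$ is equivalent to the $H^{-1/2}$ norm of the components on the cylinder $(I,\theta)\in\R\times S^1$. We work on this cylinder. Since $\dv(\chi_1b)=\chi_1'b^I-i\chi_1b^\varphi$,
\begin{equation}\label{loc}
\|\chi_1b\|+\|\dv(\chi_1b)\|+\|\chi_1b^\varphi\|\le C\|B\| .
\end{equation}

Composition of scalar functions with $f^{\pm1}$ is unitary on $L^2$ and has norm at most $CN$ on $H^1$. By interpolation and duality, it has norm at most $CN^{1/2}$ on $H^{1/2}$ and on $H^{-1/2}$. This controls $\chi_1b^\varphi$, which is transported as a scalar.

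Write $\chi_1b=b_0+b_1$, where $b_0$ is the average over $\theta$. Then
\[
f_*b_0=b_0+2\pi N\chi\,b_0^I\,\partial_\theta ,
\]
and the last term gives exactly $N\Pi B$. For the remainder, let $\psi_1=\partial_\theta^{-1}b_1^I$ and $\psi_2=\partial_\theta^{-1}\dv b_1$, both with zero $\theta$-average. Then
\begin{equation}\label{hodge}
b_1=(\partial_\theta\psi_1)\,\partial_I+(\psi_2-\partial_I\psi_1)\,\partial_\theta .
\end{equation}
By \eqref{loc}, $\|\psi_2\|\le C\|B\|$, and then \eqref{hodge} gives $\|\nabla\psi_1\|\le C\|B\|$. All frequencies of $\psi_1$ have modulus at least one, so $\|\psi_1\|_{1/2}\le C\|B\|$. The map $f$ preserves area and the field $\partial_\theta$. Hence $f_*b_1$ is given by \eqref{hodge} with $\psi_j$ replaced by $\psi_j\circ f^{-1}$, and
\[
\|f_*b_1\|\le\|\psi_1\circ f^{-1}\|_{1/2}+\|\psi_2\circ f^{-1}\|\le CN^{1/2}\|B\| .
\]
This proves \eqref{tw}. Since $\Psi_*$ is bounded and independent of $N$, we obtain in operator norm
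\begin{equation}\label{sq}
\Phi_*=N^2\,\Psi_*\Pi\Psi_*\Pi+O(N^{3/2}).
\end{equation}

It remains to compute $\Pi\Psi_*\Pi$. On the planar part of a field, $\Psi_*$ acts by $b\mapsto\mathsf t_*(e^{-i\omega}b)$. Put $J=I\circ\mathsf t$. For $|y|\le2$ we have $J=I+y_1+\frac12$, and so
\[
\partial_\theta J=-y_2,\qquad \Big|\frac{\partial(I,J)}{\partial(y_1,y_2)}\Big|=|y_2| .
\]
If $I,J\in\mathcal I$, then $|y_1|<0.7$ and $y_2^2=2I-y_1^2>0.31$. Thus each pair $(I,J)\in\mathcal I^2$ comes from exactly two points, one with $y_2>1/2$ and one with $y_2<-1/2$. By the choice of $\omega$, we have $e^{-i\omega}\partial_\theta J=|y_2|$ at both points, so their contributions add. For $\phi_1,\phi_2\in C_c^\infty(\mathcal I)$,
\begin{align*}
\int\phi_2(I)\,\big[\mathsf t_*(e^{-i\omega}\phi_1\partial_\theta)\big]^I\,dy
&=\int\phi_2(J)\phi_1(I)\,e^{-i\omega}\partial_\theta J\,dy\\
&=2\int\phi_1\,dI\int\phi_2\,dI .
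\end{align*}
Taking $\phi_1=\phi_2=\chi$ gives $\ell(B_\circ)=1$. Taking $\phi_1=\chi\int b^Id\theta$ and arbitrary $\phi_2$ gives
\[
\Pi\Psi_*\Pi B=2\ell(B)\,e^{i\varphi}\chi\,\partial_\theta .
\]
Substitution in \eqref{sq} completes the proof.
\end{proof}

We now place this motion in the universe. Fix a speed limit $0<v_0\le1/2$. Run the six fields that generate $\Phi$ one after another, slowly and with smooth switching. This gives a field $V$ as in Lemma \ref{stir}, with $|V|\le v_0/2$ and $\Phi^{T_1}=\Phi$.

A cycle consists of a rest of duration $T_0\ge1$ followed by this motion. Put $T=T_0+T_1$ and define $t_n$ by $s(t_n)=nT$. The $n$th cycle is performed in the chart
\begin{equation}\label{chart}
X_i=a_i(t_n)\,x_i/L(t_n).
\end{equation}
The resulting flow is smooth, because $v=0$ near each $t_n$. For $\epsilon T$ small, its peculiar velocity is incompressible, has size at most $v_0$, and is supported in a region of diameter comparable to $L(t)$. The seed is $D=0$, $B={\rm Re}\,B_\circ$ at $t=0$.

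\begin{theorem}\label{main}
For each $v_0\in(0,1/2]$ one can choose $N$, $T_0$ and positive constants $\epsilon,R_0,\Gamma,c$, depending only on $v_0$, with the following property. In every ellipsoidal universe, for every $\epsilon$-slow length $L$, and for every conductivity such that
\[
L\sigma\ge R_0,\qquad L|\dot\sigma|\le\epsilon\sigma,
\]
the solution of \eqref{MO} with the above flow and seed satisfies
\begin{equation}\label{growth}
\En_B(t)\ge c\,\En_B(0)\exp\Big(\Gamma\int_0^t\frac{dt'}{L(t')}\Big)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Start from the complex seed $U_\circ=(0,B_\circ)$. The metric and the flow are axisymmetric, so $B$ stays in $\mathcal X$. Let $U_n=(D_n,B_n)$ be the state at $t_n$ in the chart \eqref{chart}, and put $\ell(U)=\ell(B)$ and $\lambda=4N^2$. Below, $C$ is independent of all parameters, while $C_V$ may depend on $V$ and $T_1$ but not on $T_0$, $R_0$ or $\epsilon$.

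Fix a cycle and let $R\ge R_0\ge1$ be the minimum of $\Sigma$ on it. At its start $\alpha_i=1$, and throughout $|\partial_s\log\Sigma|\le2\epsilon$. So Lemmas \ref{stir} and \ref{rest} apply when $\epsilon T$ is small.

\emph{The rest.} Since $\ell$ is the pairing with a smooth field of compact support, Lemma \ref{rest} gives
\begin{equation}\label{r}
\|U(s)\|\le2\|U_n\|,\qquad |\ell(B(s))-\ell(B_n)|\le C\sqrt{T_0/R_0}\;\|U_n\|
\end{equation}
during the rest. Let $U^-=(D^-,B^-)$ be the state at its end. Split $U^-=U_{\rm lo}+U_{\rm hi}$ at the frequency $|\xi|=T_0^{-1/4}R^{1/2}$. Above this frequency $\varrho\ge\frac12T_0^{-1/2}$. Hence
\[
\|U_{\rm lo}\|_{1/2}\le2\big(1+T_0^{-1/4}R^{1/2}\big)\|U_n\|,\qquad
\|U_{\rm hi}\|\le2e^{-\sqrt{T_0}/64}\|U_n\| .
\]

\emph{The motion.} Measure $s$ from the end of the rest. Apply \eqref{s2} to $U_{\rm lo}$, and apply \eqref{s1} and the boundedness of $\Phi^s_*$ to $U_{\rm hi}$. This gives
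\begin{equation}\label{m}
\|B(s)-\Phi^s_*B^-\|+\|D(T_1)\|\le C_V\,\mu\,\|U_n\|,\qquad
\mu=R_0^{-1/2}+T_0^{-1/4}+e^{-\sqrt{T_0}/64}.
\end{equation}
No derivative is lost here, and the bound is uniform in $R\ge R_0$.

\emph{The change of chart.} Let $\alpha=\diag(\alpha_i)$ at the end of the cycle. Passing to the next chart acts on $B$, and likewise on $D$, by
\[
\mathcal TB(X)=(\det\alpha)^{-1}\alpha B(\alpha^{-1}X).
\]
As $\epsilon T\to0$ we have $\alpha\to{\rm Id}$, uniformly in $n$ and in the background. So for small $\epsilon T$ the operator $\mathcal T$ has norm at most $2$, and $\|\mathcal TB_\circ-B_\circ\|\le C\epsilon T$ because $B_\circ$ is smooth with compact support.

Combining this with \eqref{r}, \eqref{m} and Lemma \ref{twist}, we find
\[
\|U_{n+1}-\lambda\ell(U_n)U_\circ\|\le
\lambda\Big(CN^{-1/2}+C_V\mu+C\sqrt{T_0/R_0}+C\epsilon T\Big)\|U_n\| .
\]
The number $\delta$ in Lemma \ref{cone} is independent of all parameters. Choose $N$ large, which fixes $V$. Then choose $T_0$ large, then $R_0$ large, and finally $\epsilon$ small. In this way \eqref{step} holds, and so
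\begin{equation}\label{flux}
|\ell(B_n)|\ge(2N^2)^n,\qquad \|U_n\|\le4\|B_\circ\||\ell(B_n)| .
\end{equation}

We may also assume that the errors in \eqref{r} and \eqref{m} are small enough for the following. By \eqref{r} and \eqref{flux}, $|\ell(B(s))|\ge\frac12|\ell(B_n)|$ during the rest. By \eqref{m} and the boundedness of $(\Phi^s_*)^{-1}$, $\|B(s)\|\ge c|\ell(B_n)|$ during the motion. Thus throughout the $n$th cycle
\[
L\,\En_B=\tfrac12\int\bar B\cdot GB\,d^3X\ge c\|B\|^2\ge c\,(2N^2)^{2n}.
\]
The fields $B$ and $\bar B$ have opposite azimuthal wavenumbers, so ${\rm Re}\,B$ has half this energy. Put $\Gamma=T^{-1}\log(2N^2)$ and take $\epsilon\le\Gamma$. The number $L(0)\En_B(0)$ is a fixed constant, $n\ge s/T-1$, and $L(t)\le L(0)e^{\epsilon s}$. This proves \eqref{growth}.
\end{proof}

By \eqref{flux}, a flux at the scale $L$ is multiplied by at least $(2N^2)^n$ in $n$ cycles, although lengths hardly change in each cycle. The growth is therefore not an effect of compression.

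\subsection{A dynamo filling the universe}

The next flow needs neither axial symmetry nor a bound on $\dot\sigma$. Let $\rho_B(t)$ be the spatial mean of the magnetic energy density.

\begin{theorem}\label{fill}
For each $v_0\in(0,1/2]$ there are $\epsilon,R_0,c>0$ with the following property. For every metric \eqref{metric} and every $\epsilon$-slow $L$, there are a smooth flow with $|v|\le v_0$ and a sinusoidal magnetic seed such that, for every conductivity with $L\sigma\ge R_0$,
\[
\rho_B(t)\ge c\,\rho_B(0)\exp\Big(\frac{v_0}{15}\int_0^t\frac{dt'}{L(t')}\Big)\qquad\text{for all }t\ge0 .
\]
At each instant the flow is a single shear wave, with wavelength comparable to $L(t)$.
\end{theorem}

\begin{proof}
Let $T_1=20/v_0$ and $s(t_n)=nT_1$. Read the indices of $a_n$, $x_n$ and the unit vectors $e_n$ modulo three. Choose positive numbers $\kappa_0,\kappa_1,\dots$, linearly independent over $\mathbb Q$, with
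\[
\big|\log\big(\kappa_nL(t_n)/a_n(t_n)\big)\big|\le\epsilon ,
\]
and put $k_n=\kappa_ne_n$. On the $n$th cycle use the chart and the flow
\[
X=(\kappa_nx_n,\ \kappa_{n+1}x_{n+1},\ \kappa_{n+2}x_{n+2}),\qquad
V=\zeta'(s)\sin(X_2-X_1)\,\partial_{X_3}.
\]
Here $s$ is measured from the start of the cycle, $\zeta$ increases from $0$ to $8$, and $\zeta'\le v_0/2$ is supported in $(0,T_1-1)$. We have $|\log\alpha_i|\le\epsilon+4\epsilon T_1$, so Lemma \ref{stir} applies for small $\epsilon$. The complex seed is $U_\circ e^{iX_1}$ in the first chart, where $U_\circ\in\mathbb C^6$ has $D=0$ and $B=(0,1,0)$.

During the $n$th cycle, a plane wave $e^{ik\cdot x}$ evolves into $e^{ik\cdot x}$ times a smooth periodic function of $(k_{n+1}-k_n)\cdot x$. By the energy estimates for \eqref{sym}, the derivatives of this function grow at most polynomially in $k$. So the solution is a trigonometric series, absolutely convergent with all its derivatives, which can be evolved term by term.

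At time $t_n$ all its frequencies lie in the integer span of $k_0,\dots,k_n$. By rational independence, no two of them differ by a nonzero integer multiple of $k_{n+1}-k_n$. Therefore, during this cycle, the coefficients at $k_n$ and $k_{n+1}$ are determined by the coefficient at $k_n$ at time $t_n$ alone. Call that coefficient $U_n=(D_n,B_n)\in\mathbb C^6$, in the $n$th chart.

The condition $\dv B=0$ says that the first component of $B_n$ vanishes. Let $\ell(U_n)$ be its second component. Then
\[
\Phi^s_*(B_ne^{iX_1})=B_ne^{iX_1}+\tfrac12\zeta(s)\,\ell(U_n)\big(e^{iX_2}+e^{i(2X_1-X_2)}\big)\,(0,0,1).
\]
Apply \eqref{s2} on the torus to the data $U_ne^{iX_1}$. Up to errors of size $C_VR_0^{-1/2}|U_n|$, it gives two facts. The magnetic coefficient at $k_n$ equals $B_n$ throughout the cycle. The coefficient at $k_{n+1}$ at the end of the cycle has $D=0$ and $B=4\ell(U_n)(0,0,1)$.

The next chart is $(X_2,X_3,\mu_nX_1)$, where $\mu_n=\kappa_{n+3}/\kappa_n$ and $|\log\mu_n|\le2\epsilon+6\epsilon T_1$. Transforming the densities gives
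\[
|U_{n+1}-4\mu_n^{-1}\ell(U_n)U_\circ|\le C_VR_0^{-1/2}|U_n| .
\]
For large $R_0$ and small $\epsilon$, Lemma \ref{cone} applies with $\lambda=4$. Hence the magnetic coefficient at $k_n$ has size at least $2^{n-1}$ throughout the $n$th cycle.

In the basis $k_0,k_1,\dots$, the integer coordinates of every frequency of the solution sum to $1$. For the complex conjugate they sum to $-1$. Taking the real part therefore halves the coefficient at $k_n$, and Bessel's inequality gives $L^4\rho_B\ge c\,4^n$. The claim follows for small $\epsilon$, since $L(0)^4\rho_B(0)\le C$, $L(t)\le L(0)e^{\epsilon s(t)}$ and $(\log4)/20>1/15$.
\end{proof}

\subsection{Anti-dynamos and the role of inflation}

We finally bound the growth from above. Here $\nabla v$ is the physical gradient, with components $a_j^{-1}\partial_{x_j}v_i$.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that, for every metric \eqref{metric}, every $\sigma\ge0$ and every smooth flow with $|v|\le1/2$, smooth finite-energy solutions of \eqref{MO} satisfy
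\[
\En(t)\le\frac{3\,\En(0)}{\bar a(t)}\exp\Big(C\int_0^t\big(\max_{i,j}|h_i-h_j|+\|\partial_tv\|_{L^\infty}+\|\nabla v\|_{L^\infty}\big)dt'\Big).
\]
\end{theorem}

\begin{proof}
Let $\Xi=\bar a\,(\partial_t+\sum v_ia_i^{-1}\partial_{x_i})$, so that $\Xi=|\Xi|u$. Let $T^{\mu\nu}$ be the Maxwell stress tensor, and put $P^\mu=-T^{\mu\nu}\Xi_\nu$. The rest-frame electric field $\mathsf e^\mu=F^{\mu\nu}u_\nu$ is orthogonal to $u$, so the current $qu^\mu$ does no work in this frame. Thus \eqref{MO} gives
\[
\nabla_\mu P^\mu=-\sigma|\Xi|\,\mathsf e^\mu\mathsf e_\mu-\tfrac12T^{\mu\nu}(\mathcal L_\Xi g)_{\mu\nu},
\]
and the first term is nonpositive. For the coframe $\vartheta^0=dt$, $\vartheta^i=a_idx_i$ we compute
\[
\mathcal L_\Xi\vartheta^0=\dot{\bar a}\,\vartheta^0,\qquad
\mathcal L_\Xi\vartheta^i=\dot{\bar a}\,\vartheta^i+\bar a\big[(h_i-\bar h)(\vartheta^i-v_i\vartheta^0)+dv_i\big].
\]
The terms in $\dot{\bar a}$ contribute a multiple of $g$, which drops out because $T^{\mu\nu}$ is traceless. In this frame $|T^{\mu\nu}|\le T^{00}$ and $\frac12\bar aT^{00}\le P^0\le\frac32\bar aT^{00}$. Integrate over space and apply Gronwall's lemma to $\int P^0\,\bar a^3d^3x$.
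\end{proof}

If $L$ is $\epsilon$-slow and the first derivatives of $v$ are $O(1/L)$, Theorem \ref{upper} gives $\En(t)\le3\En(0)e^{Cs}$. The flow of Theorem \ref{main} belongs to this class, so the exponent in \eqref{growth} is optimal within it, up to a constant factor.

Say that a smooth flow has \emph{comoving scale} if $|v|\le1/2$ and
\[
\sup_t\ \bar a\,\big(\|\partial_tv\|_{L^\infty}+\|\nabla v\|_{L^\infty}\big)<\infty .
\]

\begin{corollary}
{\rm(i)} Consider an ellipsoidal universe with bounded Hubble rates, such as Minkowski space, de Sitter space, or \eqref{GAmodel} with either sign of $h$. For every $\Gamma_*>0$ and $v_0\in(0,1/2]$ there are a smooth localized flow with $|v|\le v_0$ and a smooth compactly supported seed such that
\[
\En_B(t)\ge c\,\En_B(0)\,e^{\Gamma_*t}
\]
for all $t\ge0$ and all constant $\sigma\ge C(v_0)\max\big(\Gamma_*,\sup_{i,t}|h_i|\big)$.

{\rm(ii)} Consider a perfect-fluid universe of Section 2, with $\sigma=\sigma_0\bar a^{-\nu}$ and $0\le\nu\le1$. If $w\ge-1/3$, there are a flow of comoving scale, a seed and $\Gamma_*>0$ such that $\En_B(t)\ge c\,\En_B(0)e^{\Gamma_*\tau}$ for all $t\ge0$ and all sufficiently large $\sigma_0$. If $w<-1/3$, every flow of comoving scale satisfies $\En(t)\le C\En(0)/\bar a(t)$, with $C$ independent of the seed and of the conductivity.
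\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{main} with the constant length $L=\min\big(\epsilon/\sup|h_i|,\ \Gamma/\Gamma_*\big)$.

For (ii) with $w\ge-1/3$, take $L=L_0\bar a$. By \eqref{fluid}, for small $L_0$ this length is $\epsilon$-slow and $L|\dot\sigma|\le\epsilon\sigma$. Also $L\sigma\ge L_0\sigma_0$ and $s=\tau/L_0$. So Theorem \ref{main} applies, and its flow has comoving scale. For $w<-1/3$, \eqref{fluid} shows that the integral in Theorem \ref{upper} converges as $t\to\infty$.
\end{proof}

\section{Conclusions}

Ellipsoidal universes carry fast dynamos for the full Maxwell--Ohm equations, with a flow, a seed and a lower bound on the growth rate that are independent of the conductivity. In particular, both the contracting and the inflating backgrounds of \cite{GA} do. The contrast between inflationary and non-inflationary phases proposed there holds for flows of comoving scale in perfect-fluid universes, where the threshold is exactly $w=-1/3$. It disappears for flows of fixed physical size.

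The results are kinematic. The flow is prescribed, and neither the Lorentz force nor the gravitational effect of the stirring and of the field is included. A conducting medium with $\sigma$ large compared with the Hubble rates is assumed, and we do not claim that one was present during primordial inflation. Theorem \ref{fill} concerns a spatial average and does not assert growth at every point. Our flows depend on time, so whether the steady flows of \cite{CSV2} remain fast dynamos for \eqref{MO} is left open.

\end{document}
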